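# Shifting, Stresses and Complete Minors: a Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Nevo proved that for $2\le r\le 6$, a graph whose algebraic shifting contains the edge $\{r-1,r\}$ has a $K_r$ minor. His proof depends on Mader's extremal theorem and on Wagner's structure theorem. We give a self-contained proof in which both are replaced by one dimension count, used twice. It treats symmetric and exterior shifting together, in every characteristic. Mader's theorem for $r\le 6$ becomes a corollary, as Nevo had asked.

## 1 Introduction

Gluck [4] showed that a planar graph carries no nonzero stress when its vertices are placed generically in $\mathbb R^3$. Nevo strengthened this in terms of minors and of Kalai's shifting operator $\Delta$. Of the several independent results in his thesis, this is the one we reprove. It is Theorem 3.6.1 of [9], and the main theorem of the article [8].

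**Theorem 1.1** (Nevo). *Let $\Delta$ be either symmetric or exterior algebraic shifting, and let $2\le r\le 6$. Every graph $G$ with $\{r-1,r\}\in\Delta(G)$ contains $K_r$ as a minor.*

Nevo's proof first contracts edges that lie in few triangles. Mader's theorem [7] then supplies a vertex of small degree. For $r=6$, Wagner's structure theorem shows that the neighborhood of this vertex is planar, an analysis of plane embeddings shows that it is a triangulation, and a gluing lemma completes the argument. Albar and Gonçalves [1] sharpened the combinatorial part and, with a computer, extended the statement about stresses to $r=7$. Their argument for $r=6$ also uses the theorems of Mader and Wagner. Nevo asked for a proof from which Mader's theorem would follow instead.

We keep Nevo's plan of examining a vertex of small degree and a component outside its neighborhood. (He credits discussions with Thomassen for that part, and similar arguments are customary in proofs of Mader-type bounds.) The new point is the source of the edge bounds. In a minor-minimal graph carrying a stress, *every proper minor has few edges, by linear algebra alone*. Applied to the graph minus an edge, this gives the vertex of small degree. Applied to one minor on the closed neighborhood of that vertex, it leaves only the case of a $4$-regular neighborhood on seven vertices, where a $K_5$ minor can be written down. Planarity plays no role.

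Section 2 contains the linear algebra. Its lemmas are versions of known facts, and we prove all of them, so that only the definition of shifting is assumed. Section 3 proves Theorem 1.1, and Section 4 states an open problem.

## 2 Basics of stresses

Graphs are finite and simple, and $e(G)$ is the number of edges of $G$. Fix an integer $d\ge0$, the characteristic of the ground field, and one of the following two cases.

* *Symmetric case:* $D=d+1$, and a *form* is a symmetric matrix.
* *Exterior case:* $D=d$, and a *form* is a skew-symmetric matrix with zero diagonal.

In both cases, if $M$ is a form then so is $T^{\top}MT$.

Let $G$ be a graph with vertex set $V$. A *form on $G$* is a $V\times V$ form $M$ such that $M_{vw}=0$ whenever $v$ and $w$ are distinct and nonadjacent. Let $P$ be a $V\times D$ matrix which is *generic*, meaning that its entries are algebraically independent over the prime field. Denote its rows by $p_v$. A *$d$-stress* of $G$ is a nonzero form $M$ on $G$ with
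$$MP=0 .$$
Whether $G$ has a $d$-stress does not depend on the generic $P$ chosen, since this is decided by the vanishing of integer polynomials in the entries of $P$.

### 2.1 Stresses and shifting

The following connection is due to Lee [6] in the symmetric case and to Kalai [5] in the exterior case. We need only one direction.

**Lemma 2.1.** *If $\{d+1,d+2\}\in\Delta(G)$, then $G$ has a $d$-stress.*

*Proof:* Let $A$ be the symmetric or exterior face ring of $G$, with generators $x_v$. Let $y_1,y_2,\dots$ be the generic basis of $A_1$ used for shifting, and define $P$ by $y_i=\sum_v P_{vi}x_v$ for $i\le D$.

By the definition of shifting, the hypothesis says that a certain monomial is not in the span of the lexicographically earlier quadratic monomials. This monomial is $y_{d+2}^2$ in the symmetric case and $y_{d+1}y_{d+2}$ in the exterior case. In both cases the earlier monomials are those involving one of $y_1,\dots,y_D$. Hence some nonzero linear functional $\varphi$ on $A_2$ vanishes on $A_1y_1+\dots+A_1y_D$.

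Put $M_{vw}=\varphi(x_vx_w)$. Then $M$ is a nonzero form on $G$, and $(MP)_{vi}=\varphi(x_vy_i)=0$. $\square$

### 2.2 Counting, gluing and contracting

Over the reals, the next two lemmas go back to Asimow and Roth [2, 3] for rigidity, and to Kalai [5] for its exterior analogue.

**Lemma 2.2** (Counting). *If $G$ has $n\ge d+1$ vertices and no $d$-stress, then $e(G)\le dn-\binom{d+1}2$.*

*Proof:* The forms on $G$ make up a space of dimension $e(G)+(D-d)n$. The map $M\mapsto MP$ embeds it in the space of $V\times D$ matrices $L$ for which $P^\top L$ is a form. As $P$ has rank $D$, the map $L\mapsto P^\top L$ is onto the space of all $D\times D$ matrices. In that space the forms have codimension $\binom{d+1}2$, in both cases. Thus $e(G)+(D-d)n\le Dn-\binom{d+1}2$. $\square$

**Lemma 2.3** (Gluing). *Let $C\subseteq V$, and let $S$ be the set of vertices outside $C$ with a neighbor in $C$. Suppose that $S$ is a clique, possibly empty, with $|S|\le d$. If $G$ has a $d$-stress, then so does $G-C$ or the induced subgraph $G[C\cup S]$.*

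*Proof:* Let $M$ be a $d$-stress. If its rows indexed by $C$ vanish, it is a $d$-stress of $G-C$. Otherwise, let $N$ be obtained from $M$ by setting to zero all entries with neither index in $C$. Then $N$ is supported on $G[C\cup S]$, and $L=NP$ vanishes outside the rows indexed by $S$.

Multiplying $P$ on the right by an invertible matrix does not change the stresses, so we may take the $p_s$, $s\in S$, to be the first $|S|$ unit vectors. The form $P^\top NP=P^\top L$ then consists of the rows $L_s$, $s\in S$, followed by zero rows. Being a form, it vanishes outside its upper left $|S|\times|S|$ block $X$. Regard $X$ as a form on the clique $S$, extended by zeros. Then $L=XP$, so $(N-X)P=0$. As $N-X$ agrees with $M$ on the rows of $C$, it is a $d$-stress of $G[C\cup S]$. $\square$

The last lemma is Whiteley's vertex splitting lemma [10], together with its exterior version due to Nevo [8]. As in their proofs, we let the two ends of an edge collide.

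**Lemma 2.4** (Contraction). *If $G$ has a $d$-stress and the edge $uv$ lies in at most $d-1$ triangles, then $G/uv$ has a $d$-stress.*

*Proof:* Choose the row vectors $p_w$ ($w\ne u$) and $q$ generically over a field $k$, and put $p_u=p_v+tq$ for an indeterminate $t$. Then $P$ is generic. Let $\varepsilon_w$ denote the unit column vectors, and let $b=\varepsilon_u-\varepsilon_v$. Define a form $E$ on $G$ and a row vector $z$ as follows:
$$
\begin{array}{llll}
\text{symmetric case:}& E=t^{-1}bb^\top,& EP=bq,& z=q;\\[2pt]
\text{exterior case:}& E=\varepsilon_u\varepsilon_v^\top-\varepsilon_v\varepsilon_u^\top,& EP=bp_v-t\varepsilon_vq,& z=p_v.
\end{array}
$$
Write a $d$-stress of $G$ over $k(t)$ as $N+cE$, where $N$ is a form on $G$ with $N_{uv}=0$. Scale it so that $c$ and the entries of $N$ are polynomials in $t$, not all divisible by $t$. Setting $t=0$ in $NP+cEP=0$, and keeping the same letters, we get
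$$NP+cbz=0,\qquad p_u=p_v,\qquad (N,c)\neq(0,0).\tag{1}$$

Let $T$ be the $V\times(V\setminus\{u\})$ zero-one matrix of the map that sends $u$ to $v$ and fixes all other vertices. Then $T^\top b=0$ and $P=TP'$, where $P'$ is the generic matrix obtained by deleting row $u$. So $N'=T^\top NT$ is a form on $G/uv$ with $N'P'=0$. It remains to show that $N'\ne0$.

Suppose that $N'=0$. Then all entries of $N$ with neither index in $\{u,v\}$ vanish, $N_{vv}=-N_{uu}$, and $N_{vw}=-N_{uw}$ for $w\ne u,v$. In particular, for such $w$, the entry $N_{uw}$ vanishes unless $w$ is in the set $W$ of common neighbors of $u$ and $v$. Row $u$ of (1) therefore reads
$$N_{uu}\,p_v+cz+\sum_{w\in W}N_{uw}\,p_w=0 .$$
In the exterior case $N_{uu}=0$ and $z=p_v$. Since $|W|\le d-1$, in either case this is a relation among at most $D$ distinct generic vectors of $k^D$, so all its coefficients vanish. Hence $c=0$ and $N=0$, contradicting (1). $\square$

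## 3 Shifting and minors of graphs

By Lemma 2.1 with $d=r-2$, Theorem 1.1 follows from the next statement.

**Theorem 3.1.** *For $0\le d\le4$, every graph with a $d$-stress has a $K_{d+2}$ minor.*

*Proof:* Let $G$ be a counterexample with $|V|+e(G)$ minimal, and let $n=|V|$. Then no proper minor of $G$ has a $d$-stress.

The row of an isolated vertex in a $d$-stress is zero, so $G$ has no isolated vertex. By Lemma 2.4, every edge lies in at least $d$ triangles. For $d\le1$ this already gives a $K_{d+2}$, so $d\ge2$.

Let $u$ be a vertex of minimum degree $m$, and let $H$ be the graph induced on its neighbors. Every vertex of $H$ has at least $d$ neighbors in $H$, so $m\ge d+1$ and $n\geq d+2$. Since $G$ contains no $K_{d+2}$, it is not complete, and every clique of $H$ has at most $d$ vertices.

*First count.* Lemma 2.2, applied to $G$ minus an edge, gives
$$\frac{mn}2\le e(G)\le dn-\binom{d+1}2+1<dn .$$
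Hence $m\le 2d-1$.

*Second count.* As $G$ is not complete and $u$ has minimum degree, $u$ has a non-neighbor. Let $C$ be the vertex set of a component of $G-u-V(H)$, and let $S\subseteq V(H)$ be the set of vertices outside $C$ with a neighbor in $C$. Both $G-C$ and $G[C\cup S]$ are proper subgraphs of $G$. By Lemma 2.3, $S$ therefore contains two nonadjacent vertices $x$ and $y$.

Contract $C$ onto $x$ and delete the other components of $G-u-V(H)$. This gives a proper minor on $m+1$ vertices which contains the $m$ edges at $u$, the edges of $H$, and the new edge $xy$. By Lemma 2.2, $m+e(H)+1\le d(m+1)-\binom{d+1}2$. Thus
$$\frac{dm}2\;\le\; e(H)\;\le\;(d-1)m-\binom d2-1.\tag{2}$$
For $d=2$ this is impossible. For $d=3$ it gives $m\ge8$, whereas $m\le5$. For $d=4$ it reads $2m\le e(H)\le 3m-7$, and $m\le7$. So $d=4$, $m=7$, and $H$ is $4$-regular.

*The remaining case.* The complement of $H$ is $2$-regular on seven vertices. Label them so that the complement is either the cycle $(1234567)$ or the union of the cycles $(123)$ and $(4567)$. In both cases the sets
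$$\{1,5\},\quad\{3,7\},\quad\{2\},\quad\{4\},\quad\{6\}$$
are connected and pairwise adjacent in $H$. Indeed, $H$ contains the edges $15$, $37$, $35$, $25$, $14$, $16$, $27$, $36$, $24$, $26$, $46$, and one of $34$, $47$. Together with $\{u\}$, these sets form a $K_6$ minor of $G$, a contradiction. $\square$

Combining Theorem 3.1 with Lemma 2.2 gives Mader's bound in the same range.

**Corollary 3.2** (Mader). *For $2\le r\le6$, a graph on $n\ge r-1$ vertices without a $K_r$ minor has at most $(r-2)n-\binom{r-1}2$ edges.* $\square$

**Remark:** Theorem 3.1 also yields Nevo's geometric formulation, that for $0\le d\le4$ graphs without a $K_{d+2}$ minor are generically $d$-stress free. Let $f:V\to\mathbb R^d$ be generic, and suppose that edge weights $\omega$, not all zero, satisfy $\sum_w\omega_{vw}(f(v)-f(w))=0$ at every vertex $v$. Let $\Omega$ be the Laplacian matrix of $\omega$, and choose scalars $\lambda_v$ so that the rows $p_v=\lambda_v(1,f(v))$ form a generic matrix. Then $M_{vw}=\Omega_{vw}/(\lambda_v\lambda_w)$ is a $d$-stress in the symmetric case.

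## 4 Open problems

Can the case $r=7$, obtained for stresses in [1] by computer, be settled by a short argument of this kind? Both counts remain valid for $d=5$, and they leave only $m\in\{8,9\}$.

One cannot go further. As noted in [9], $K_{2,2,2,2,2}$ has no $K_8$ minor, while its $40$ edges force a $6$-stress by Lemma 2.2.
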